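\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{D}_{\mathrm{KL}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bSigma}{\bm{\Sigma}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
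\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Naive Mean-Field approximation\\ for high-dimensional canonical GLMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Qiu and Sen proved that the Naive Mean-Field (NMF) approximation gives the log-normalizing constant of a canonical GLM posterior to leading order, under a covering condition on the Hessians of the log-likelihood. We give a short, self-contained proof of their theorem which does not use the theory of non-linear large deviations. The main observation is that every distribution on the cube has an exponential tilt which is subgaussian and close to it in relative entropy. One finds this tilt by maximizing the log-Laplace transform minus a quadratic. A single Taylor expansion then compares the tilted posterior with a product distribution. The same argument shows that the covering condition can be replaced by a trace condition on one matrix, that quadratic tilts of the prior suffice, and that a well-separated optimizer approximates the posterior in Wasserstein distance.
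\end{abstract}

\section{Introduction}

The posterior in a regression problem with many covariates can rarely be computed, and a common remedy is to replace it by the nearest product distribution. For a canonical generalized linear model (GLM) with $p$ covariates, Mukherjee, Qiu and Sen \cite{MQS} gave conditions under which this replacement changes the log-normalizing constant by only $o(p)$. Their proof rests on Austin's theory of Gibbs measures of low complexity \cite{Austin}. This article proves their theorem from first principles. The argument occupies Section~\ref{sec:proof1}.

We work in the setting of \cite{MQS}. The data are responses $\by\in\R^n$ and a design $\bX\in\R^{n\times p}$ with rows $\bx_1,\dots,\bx_n$, where $n$ may depend on $p$. Let $b:\R\to\R$ be the cumulant generating function of the base measure of the GLM, so that $b$ is smooth and $b''\ge0$. Linear regression has $b(\theta)=\theta^2/2$, and logistic regression has $b(\theta)=\log((1+e^\theta)/2)$. For a prior $\pi_p$, the log-likelihood $H$, the posterior $\mu$ and the partition function $\mathcal Z_p$ are
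\[
H(\bbeta)=\sum_{i=1}^n\big(y_i\ip{\bx_i}{\bbeta}-b(\ip{\bx_i}{\bbeta})\big),\qquad
\frac{\dif\mu}{\dif\pi_p}=\frac{e^{H}}{\mathcal Z_p},\qquad
\mathcal Z_p=\int e^{H}\,\dif\pi_p .
\]
The following three assumptions are those of \cite{MQS}.

\begin{assumption}[The prior]\label{as:prior}
$\pi_p=\pi^{\otimes p}$, where $\pi$ is a probability distribution on $[-1,1]$.
\end{assumption}

\begin{assumption}[The non-linearity]\label{as:b}
$b''$ is bounded and uniformly continuous.
\end{assumption}

\begin{assumption}[The design]\label{as:design}
Put $T_p(C):=\max\{\sum_{i\in S}\|\bx_i\|_2^2: S\subseteq[n],\ |S|\le Cp\}$. As $p\to\infty$,
\begin{itemize}
\item[(i)] $\|\bX^\top\bX\|_{\mathrm{op}}=O(1)$;
\item[(ii)] $\sum_{i,j}x_{ij}^2\mathbf 1(|x_{ij}|>\delta)=o(p)$ for each $\delta>0$;
\item[(iii)] $\lim_{C\to\infty}\lim_{p\to\infty}T_p(C)/p=0$.
\end{itemize}
\end{assumption}

Since $T_p(C)$ is non-decreasing in $C$, part (iii) says that $T_p(C)=o(p)$ for each fixed $C$. If $\pi$ is a point mass then $\mu=\pi_p$ and there is nothing to prove, so we exclude this case.

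For a probability distribution $Q\ll\pi_p$, the evidence lower bound is
\begin{equation}\label{eq:elbo}
\mathcal M(Q):=\E_Q[H]-\KL(Q\|\pi_p)=\log\mathcal Z_p-\KL(Q\|\mu).
\end{equation}
We set $\mathcal M(Q)=-\infty$ for other $Q$. Let $\mathcal P$ be the set of product distributions $Q\ll\pi_p$.

\begin{definition}
The NMF approximation is correct to leading order if $\log\mathcal Z_p-\sup_{Q\in\mathcal P}\mathcal M(Q)=o(p)$. By \eqref{eq:elbo}, this means that $\inf_{Q\in\mathcal P}\KL(Q\|\mu)=o(p)$.
\end{definition}

\begin{definition}
For $\bbeta\in[-1,1]^p$, let $\bD_{\bbeta}$ be the $n\times n$ diagonal matrix with entries $b''(\ip{\bx_i}{\bbeta})$. Let $\bA_{\bbeta}$ be the matrix $\bX^\top\bD_{\bbeta}\bX$ with its diagonal set to zero.
\end{definition}

The result that we reprove is the following.

\begin{theorem}[{\cite[Theorem 1]{MQS}}]\label{thm:main}
Let Assumptions \ref{as:prior}, \ref{as:b} and \ref{as:design} hold. Suppose that for each $\varepsilon>0$ the set
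\[
\mathcal A_p:=\{\bA_{\bbeta}\bgamma:\bbeta,\bgamma\in[-1,1]^p\}
\]
can be covered by $N(p,\varepsilon)$ closed $\ell_1$-balls of radius $p\varepsilon$, where $\log N(p,\varepsilon)=o(p)$. Then the NMF approximation is correct to leading order.
\end{theorem}

The method also gives the other three theorems of \cite{MQS}, two of them under weaker hypotheses. Theorem~2 of \cite{MQS} asks for $\Tr(\bA_{\bbeta}^2)=o(p)$ at every $\bbeta$, together with a small net for $\{\bA_{\bbeta}\}$ in operator norm. The trace condition at the origin turns out to be enough.

\begin{theorem}\label{thm:trace}
If Assumptions \ref{as:prior}, \ref{as:b} and \ref{as:design} hold and $\Tr(\bA_{\mathbf 0}^2)=o(p)$, then the NMF approximation is correct to leading order.
\end{theorem}

The product distributions produced by the proofs have an explicit form.

\begin{definition}[Quadratic tilts]\label{def:tilt}
Let $[a_-,a_+]$ be the convex hull of the support of $\pi$, and put $d_j:=\sum_i x_{ij}^2$. For $\gamma\in\R$ let
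\[
\pi_{(\gamma,d_j)}(\dif x)\ \propto\ \exp\big(\gamma x-\tfrac12 b''(0)\,d_jx^2\big)\,\pi(\dif x).
\]
The mean of this distribution is continuous and strictly increasing in $\gamma$, with limits $a_\pm$ as $\gamma\to\pm\infty$. For $\bu\in(a_-,a_+)^p$, let $Q_{\bu}$ be the unique distribution $\prod_j\pi_{(\gamma_j,d_j)}$ with mean $\bu$. We extend this to $\bu\in[a_-,a_+]^p$ by using a point mass as the $j$-th factor when $u_j=a_\pm$.
\end{definition}

\begin{theorem}[Quadratic tilts suffice]\label{thm:tilts}
Under the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:trace},
\[
\log\mathcal Z_p-\sup_{\bu\in(a_-,a_+)^p}\mathcal M(Q_{\bu})=o(p),\qquad\text{uniformly in }\by.
\]
\end{theorem}

Theorem~3 of \cite{MQS} obtains this estimate under the additional condition $\|\bX^\top(\by-b'(0)\mathbf 1)\|_2^2=O(p)$. The last result concerns the posterior itself. Write $d_{W_1}(\rho,\rho')$ for the infimum of $\E\|\bbeta-\bbeta'\|_1$ over all couplings of $\rho$ and $\rho'$.

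\begin{definition}
A sequence of points $\bu^*\in[a_-,a_+]^p$ is a well-separated optimizer if for each $\delta>0$ there is an $\varepsilon>0$ such that, for all large $p$,
\[
\|\bu-\bu^*\|_2^2>p\delta\quad\Longrightarrow\quad\mathcal M(Q_{\bu})\le\sup_{\bu'}\mathcal M(Q_{\bu'})-p\varepsilon .
\]
\end{definition}

\begin{theorem}[Posterior structure; cf.\ {\cite[Theorem 4]{MQS}}]\label{thm:structure}
Under the hypotheses of Theorem~\ref{thm:main} or of Theorem~\ref{thm:trace}, every well-separated optimizer $\bu^*$ satisfies $d_{W_1}(\mu,Q_{\bu^*})=o(p)$.
\end{theorem}

\noindent\textbf{Notations:}
We fix $K>0$ with $\|\bX^\top\bX\|_{\mathrm{op}}\le K$ for all $p$. We put $L:=\sup b''$ and $\omega(\delta):=\max_{|\theta|\le\delta}|b''(\theta)-b''(0)|$, so that $\omega(\delta)\to0$ as $\delta\to0$. A distribution $\rho$ on $[-1,1]^p$ with mean $\bmm$ is called \emph{$\sigma^2$-subgaussian} if
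\[
\log\E_\rho\big[e^{\ip{\bv}{\bbeta-\bmm}}\big]\le\sigma^2\|\bv\|_2^2/2\qquad\text{for all }\bv\in\R^p .
\]

\subsection{Prior Work}

\begin{itemize}
\item[(i)] \textbf{Non-linear large deviations:} Chatterjee and Dembo \cite{CD} showed that the mean-field approximation is accurate when the gradients of the Hamiltonian form a set of low complexity. Other general theorems of this kind are due to Yan \cite{Yan}, Eldan \cite{Eldan18}, Austin \cite{Austin} and Augeri \cite{Augeri20,Augeri21}. The proof in \cite{MQS} approximates the discrete gradient of $H$ in several stages and then invokes \cite{Austin}, whose argument goes through dual total correlation. Augeri's convex duality argument \cite{Augeri20} is the shortest proof of a general bound that we know. Applying it here would require a net for the convex hull of the gradients, and a separate estimate to pass from the value of the Hamiltonian at a point to its mean under a product distribution.

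\item[(ii)] \textbf{Decompositions with weak correlations:} Our plan is to spend a little entropy on weakening the correlations, and then to pass to a product distribution. Jain, Koehler and Risteski \cite{JKR} carried out this plan for Ising models, using the pinning lemma \cite{Montanari,RT}. The work closest to ours is that of Eldan \cite{Eldan20}, who used stochastic localization to write a distribution on the cube as a mixture with entropy cost $O(tp)$ and average covariance at most $\mathbf I/t$. El Alaoui and Montanari \cite{EM} reproved this with a Gaussian channel. Lemma~\ref{lem:tilt} below achieves the same trade-off with one deterministic tilt.

\item[(iii)] \textbf{Exponential tilts:} Choosing a tilt or a reweighting to improve a covariance matrix is an established idea; see Klartag \cite{Klartag} and Barak, Kothari and Steurer \cite{BKS}. The function maximized in Lemma~\ref{lem:tilt} is the one that appears in the Hubbard--Stratonovich transform. We do not know a reference for the lemma in this form, although it is elementary enough that it may well have been noticed before.

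\item[(iv)] \textbf{Mean-field regression:} The trace condition comes from Basak and Mukherjee \cite{BM}. Mukherjee and Sen \cite{MS} used it, together with quadratic tilts of the prior, for linear regression. From \cite{MQS} we borrow the observation that $\ip{\bx_i}{\bbeta}$ is small for all but $O(p)$ rows.
\end{itemize}

\subsection{Technical Contributions}

\begin{itemize}
\item[(i)] \textbf{One tilt in place of a decomposition:} To bound $\inf_Q\KL(Q\|\mu)$ it is enough to find one well-behaved distribution near $\mu$. We maximize the log-Laplace transform of $\mu$ minus a quadratic. The statement that a point is a global maximizer is exactly the statement that the corresponding tilt is subgaussian, and the same inequality bounds its relative entropy.

\item[(ii)] \textbf{One Taylor expansion:} As \cite{MQS} points out, $H$ need not be uniformly close to any quadratic. We expand $H$ once, around the mean of the tilt. The remainder may be of order $p$ somewhere in the cube, but we need only its expectation under two subgaussian distributions. The net from the hypothesis bounds this expectation directly, through the usual inequality for a finite maximum.
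\end{itemize}

\noindent\textbf{Organization:} Section~\ref{sec:discussion} comments on the hypotheses and on the limits of the method. Section~\ref{sec:proofs} contains the proofs, and Section~\ref{sec:aux} records the textbook facts that they use. Theorem~\ref{thm:main} needs only Hoeffding's lemma and the maximal inequality from that section.

\section{Discussion}\label{sec:discussion}

\begin{itemize}
\item[(i)] \textbf{Hypotheses:} The proofs do not use Assumption~\ref{as:design}(ii), and they use the continuity of $b''$ only at the origin. All our estimates are deterministic inequalities. For a random design, the conclusions therefore hold in probability whenever the hypotheses do.

\item[(ii)] \textbf{Rates:} Inequalities \eqref{eq:master} and \eqref{eq:tracebound} give an explicit error bound for every $n$ and $p$. We do not claim that it is sharp. For Ising models, \cite{Eldan20,Augeri21} give finer bounds than the present method does.

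\item[(iii)] \textbf{Computation:} The tilt is defined through the log-Laplace transform of the posterior. The proof thus shows that a good $Q_{\bu}$ exists, but does not give an efficient way to find it.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

We first replace the posterior by a nearby subgaussian distribution.

\begin{lemma}\label{lem:tilt}
Let $\rho$ be a probability distribution on $[-1,1]^p$ and let $t>0$. There is an $\bh\in\R^p$ such that the distribution $\nu(\dif\bbeta)\propto e^{\ip{\bh}{\bbeta}}\rho(\dif\bbeta)$ is $(1/t)$-subgaussian and $\KL(\nu\|\rho)\le tp/2$.
\end{lemma}

\begin{proof}
The function $\psi(\bh):=\log\E_\rho[e^{\ip{\bh}{\bbeta}}]$ is smooth and at most $\sqrt p\,\|\bh\|_2$. Hence $\psi(\bh)-\|\bh\|_2^2/(2t)$ has a global maximizer $\bh$. The corresponding $\nu$ has mean $\bmm=\nabla\psi(\bh)=\bh/t$. By maximality, for every $\bv\in\R^p$,
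\[
\log\E_\nu\big[e^{\ip{\bv}{\bbeta-\bmm}}\big]=\psi(\bh+\bv)-\psi(\bh)-\ip{\bv}{\bmm}
\le\frac{\|\bh+\bv\|_2^2-\|\bh\|_2^2-2\ip{\bv}{\bh}}{2t}=\frac{\|\bv\|_2^2}{2t}.
\]
At $\bv=-\bh$ this gives $\KL(\nu\|\rho)=\ip{\bh}{\bmm}-\psi(\bh)\le\|\bh\|_2^2/(2t)=t\|\bmm\|_2^2/2\le tp/2$.
\end{proof}

Next we compare a subgaussian distribution with the product distribution $Q_{\bmm}$ that has the same mean. For $\bmm,\bbeta\in[-1,1]^p$ write $\bz=\bbeta-\bmm$, and define the remainder
\[
R_{\bmm}(\bbeta):=H(\bmm)+\ip{\nabla H(\bmm)}{\bz}-\frac{b''(0)}{2}\sum_{j=1}^pd_jz_j^2-H(\bbeta).
\]
Let $r_p(t)$ be the supremum of $|\E_\rho[R_{\bmm}]|$ over all $(1/t)$-subgaussian distributions $\rho$ on $[-1,1]^p$, where $\bmm$ is the mean of $\rho$. Neither $R_{\bmm}$ nor $r_p(t)$ depends on $\by$.

\begin{lemma}\label{lem:compare}
Let $0<t\le1$. Suppose that $\nu$ is $(1/t)$-subgaussian with mean $\bmm$, and that $\log(\dif\nu/\dif\mu)$ is bounded. Then $\bmm\in(a_-,a_+)^p$ and
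\[
\KL(Q_{\bmm}\|\mu)+\KL(\nu\|Q_{\bmm})\le\KL(\nu\|\mu)+2r_p(t).
\]
\end{lemma}

\begin{proof}
Each marginal of $\nu$ is equivalent to $\pi$, so $\bmm\in(a_-,a_+)^p$. By Definition~\ref{def:tilt}, the function $\log(\dif Q_{\bmm}/\dif\mu)$ equals $R_{\bmm}$ plus an affine function of $\bbeta$. Integrate it against $Q_{\bmm}$ and against $\nu$, and subtract. The affine part cancels because the means agree, which leaves
\[
\KL(Q_{\bmm}\|\mu)-\big(\KL(\nu\|\mu)-\KL(\nu\|Q_{\bmm})\big)=\E_{Q_{\bmm}}[R_{\bmm}]-\E_\nu[R_{\bmm}].
\]
(This is Csisz\'ar's Pythagorean identity \cite{Csiszar} with an error term.) By Hoeffding's lemma $Q_{\bmm}$ is $1$-subgaussian, hence $(1/t)$-subgaussian. So the right side is at most $2r_p(t)$.
\end{proof}

The hypotheses on the design enter only in the following estimate.

\begin{lemma}\label{lem:remainder}
Under the hypotheses of Theorem~\ref{thm:main}, $r_p(t)=o(p)$ for each fixed $t>0$.
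\end{lemma}

\begin{proof}
Fix $\varepsilon,\delta>0$. The Hessian of $H$ at $\bxi$ is $-\bX^\top\bD_{\bxi}\bX$. By Taylor's theorem there is a point $\bxi$ on the segment from $\bmm$ to $\bbeta$ such that
\begin{equation}\label{eq:taylor}
R_{\bmm}(\bbeta)=\tfrac12\bz^\top\bA_{\bxi}\bz+\tfrac12\sum_{i,j}x_{ij}^2z_j^2\big(b''(\ip{\bx_i}{\bxi})-b''(0)\big).
\end{equation}

Consider the second term. Since $\|\bX\bxi\|_2^2\le Kp$, at most $Kp/\delta^2$ rows have $|\ip{\bx_i}{\bxi}|>\delta$. The last factor has absolute value at most $L$ on these rows, and at most $\omega(\delta)$ on the others. As $z_j^2\le4$ and $\sum_i\|\bx_i\|_2^2\le Kp$, the second term has absolute value at most $2LT_p(K/\delta^2)+2K\omega(\delta)p$.

For the first term, form a set $\mathcal N$ by picking one point of $\mathcal A_p$ from each covering ball that meets $\mathcal A_p$. The vector $\bA_{\bxi}(\bz/2)$ belongs to $\mathcal A_p$, so it is within $\ell_1$-distance $2p\varepsilon$ of $\mathcal N$. Since $\|\bz\|_\infty\le2$, we obtain a bound that no longer involves $\bxi$:
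\[
|R_{\bmm}(\bbeta)|\le\max_{\bv\in\mathcal N}|\ip{\bv}{\bz}|+4p\varepsilon+2LT_p(K/\delta^2)+2K\omega(\delta)p .
\]
The matrix $\bX^\top\bD_{\bxi}\bX$ and its diagonal part both have spectrum in $[0,KL]$, so $\|\bA_{\bxi}\|_{\mathrm{op}}\le KL$ for every $\bxi$. Thus $\|\bv\|_2\le KL\sqrt p$ for $\bv\in\mathcal N$. Taking expectations and using the maximal inequality, Lemma~\ref{lem:subg}(ii), gives
\[
\frac{r_p(t)}{p}\le KL\sqrt{\frac{2\log(2N(p,\varepsilon))}{tp}}+4\varepsilon+\frac{2LT_p(K/\delta^2)}{p}+2K\omega(\delta).
\]
Let $p\to\infty$, and then $\varepsilon,\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<t\le1$. Apply Lemma~\ref{lem:tilt} to $\rho=\mu$, and Lemma~\ref{lem:compare} to the resulting $\nu$. This gives
\begin{equation}\label{eq:master}
\inf_{Q\in\mathcal P}\KL(Q\|\mu)\le\inf_{\bu\in(a_-,a_+)^p}\KL(Q_{\bu}\|\mu)\le\frac{tp}{2}+2r_p(t).
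\end{equation}
By Lemma~\ref{lem:remainder} the right side is $tp/2+o(p)$, and $t$ can be taken arbitrarily small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace} and Theorem \ref{thm:tilts}}

Only Lemma~\ref{lem:remainder} has to be replaced.

\begin{lemma}\label{lem:trace}
Put $T=T_p(1)$. For all $t,\delta>0$,
\begin{equation}\label{eq:tracebound}
2r_p(t)\le\sqrt{\frac{p\,\Tr(\bA_{\mathbf 0}^2)}{t}}+K\omega(\delta)p+\frac Lt\Big(T+\frac{4K\sqrt{pT}}{\delta}\Big).
\end{equation}
In particular, under the hypotheses of Theorem~\ref{thm:trace}, $r_p(t)=o(p)$ for each fixed $t>0$.
\end{lemma}

\begin{proof}
Let $\rho$ be $(1/t)$-subgaussian with mean $\bmm$ and covariance $\bSigma$. Equation \eqref{eq:taylor} can be regrouped as
\[
2R_{\bmm}(\bbeta)=\bz^\top\bA_{\mathbf 0}\bz+\sum_{i=1}^n\big(b''(\ip{\bx_i}{\bxi})-b''(0)\big)\ip{\bx_i}{\bz}^2 .
\]
We have $\Tr\,\bSigma\le p$, and $\|\bSigma\|_{\mathrm{op}}\le1/t$ by Lemma~\ref{lem:subg}(iii). Hence $\Tr(\bSigma^2)\le p/t$. By Cauchy--Schwarz, $|\E_\rho[\bz^\top\bA_{\mathbf 0}\bz]|=|\Tr(\bA_{\mathbf 0}\bSigma)|$ is at most the first term of \eqref{eq:tracebound}.

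Let $J$ index the $\min(n,p)$ longest rows. Then $\sum_{i\in J}\|\bx_i\|_2^2=T$. Every other row has $\|\bx_i\|_2^2\le T/p$, so $\sum_{i\notin J}\|\bx_i\|_2^4\le KT$. Again at most $Kp/\delta^2$ rows have $|\ip{\bx_i}{\bxi}|>\delta$, and we apply Cauchy--Schwarz to those of them outside $J$. The sum over $i$ above therefore has absolute value at most
\[
\omega(\delta)\|\bX\bz\|_2^2+L\sum_{i\in J}\ip{\bx_i}{\bz}^2+\frac{L\sqrt{Kp}}{\delta}\Big(\sum_{i\notin J}\ip{\bx_i}{\bz}^4\Big)^{1/2}.
\]
Now $\E_\rho\|\bX\bz\|_2^2\le Kp$. By Lemma~\ref{lem:subg}(iii), the two sums have expectations at most $T/t$ and $16KT/t^2$. Jensen's inequality gives \eqref{eq:tracebound}. For the last claim, divide by $p$, let $p\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:trace} and \ref{thm:tilts}]
Under either set of hypotheses, $r_p(t)=o(p)$ for each fixed $t$. The right side of \eqref{eq:master} does not depend on $\by$, so both theorems follow from \eqref{eq:master} and \eqref{eq:elbo}.
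\end{proof}

\begin{remark}
The covering condition of Theorem~\ref{thm:main} implies the trace condition. Indeed, let $\bz$ be uniform on $\{-1,1\}^p$, and let $\mathcal N$ be as in Lemma~\ref{lem:remainder}. Then
\[
\|\bA_{\mathbf 0}\bz\|_1=\max_{\bgamma\in[-1,1]^p}\ip{\bA_{\mathbf 0}\bgamma}{\bz}\le\max_{\bv\in\mathcal N}|\ip{\bv}{\bz}|+2p\varepsilon,
\]
so $\E\|\bA_{\mathbf 0}\bz\|_1=o(p)$ by Lemma~\ref{lem:subg}. Each row $\ba_j$ of $\bA_{\mathbf 0}$ satisfies $\|\ba_j\|_2\le KL$, and Khintchine's inequality gives $\|\ba_j\|_2\le\sqrt3\,\E|\ip{\ba_j}{\bz}|$. Hence $\Tr(\bA_{\mathbf 0}^2)\le\sqrt3\,KL\,\E\|\bA_{\mathbf 0}\bz\|_1=o(p)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:structure}}

\begin{proof}
Fix $\delta>0$, let $\varepsilon$ be given by well-separation, and fix $0<s<\min(1,\varepsilon/3)$. Take $p$ large enough that the well-separation property applies and $2r_p(s^2)\le sp/2$.

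Let $f:[-1,1]^p\to\R$ be $1$-Lipschitz for the $\ell_1$ norm. Apply Lemma~\ref{lem:tilt} with $t=s^2$ to the distribution $\dif\rho\propto e^{sf}\dif\mu$. Call the result $\nu$, and its mean $\bmm$. By Jensen's inequality,
\[
0\le\KL(\nu\|\mu)=\KL(\nu\|\rho)+s\E_\nu[f]-\log\E_\mu[e^{sf}]\le\frac{s^2p}{2}+s\big(\E_\nu[f]-\E_\mu[f]\big).
\]
This shows that $\E_\mu[f]-\E_\nu[f]\le sp/2$. Since the oscillation of $f$ is at most $2p$, it also shows that $\KL(\nu\|\mu)\le5sp/2$. Lemma~\ref{lem:compare} then yields
\[
\KL(Q_{\bmm}\|\mu)+\KL(\nu\|Q_{\bmm})\le3sp<p\varepsilon .
\]
By \eqref{eq:elbo} we get $\mathcal M(Q_{\bmm})>\log\mathcal Z_p-p\varepsilon\ge\sup_{\bu}\mathcal M(Q_{\bu})-p\varepsilon$. Well-separation forces $\|\bmm-\bu^*\|_2^2\le p\delta$, and so $\|\bmm-\bu^*\|_1\le p\sqrt\delta$. By Lemma~\ref{lem:transport},
\[
\E_\mu[f]-\E_{Q_{\bu^*}}[f]\le\frac{sp}{2}+d_{W_1}(\nu,Q_{\bmm})+d_{W_1}(Q_{\bmm},Q_{\bu^*})\le p\Big(\frac s2+\sqrt{6s}+\sqrt\delta\Big).
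\]
The threshold for $p$ does not depend on $f$, so the same bound holds for $d_{W_1}(\mu,Q_{\bu^*})$. Let $p\to\infty$, then $s\to0$, and then $\delta\to0$.
\end{proof}

\section{Auxiliary Results}\label{sec:aux}

\begin{lemma}\label{lem:subg}
\begin{itemize}
\item[(i)] Every product distribution on $[-1,1]^p$ is $1$-subgaussian.
\item[(ii)] Let $\rho$ be $\sigma^2$-subgaussian with mean $\bmm$, and put $\bz=\bbeta-\bmm$. If $\mathcal N$ is a finite non-empty set of vectors of Euclidean norm at most $B$, then $\E_\rho\max_{\bv\in\mathcal N}|\ip{\bv}{\bz}|\le\sigma B\sqrt{2\log(2|\mathcal N|)}$.
\item[(iii)] For the same $\rho$ and any $\bv$, $\E_\rho[\ip{\bv}{\bz}^2]\le\sigma^2\|\bv\|_2^2$ and $\E_\rho[\ip{\bv}{\bz}^4]\le16\sigma^4\|\bv\|_2^4$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Hoeffding's lemma \cite[Lemma 2.2]{BLM} applied in each coordinate. For (ii), bound a maximum of exponentials by their sum. Jensen's inequality then gives $\exp(\theta\,\E_\rho\max_{\bv}|\ip{\bv}{\bz}|)\le2|\mathcal N|e^{\theta^2\sigma^2B^2/2}$ for $\theta>0$, and we optimize over $\theta$. In (iii), the first bound comes from expanding the subgaussian inequality to second order at the origin. The second comes from integrating the Chernoff bound $\rho(|\ip{\bv}{\bz}|>x)\le2\exp(-x^2/(2\sigma^2\|\bv\|_2^2))$ against $4x^3\,\dif x$.
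\end{proof}

The next lemma is used only for Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:transport}
Let $\rho,\rho'$ be probability distributions on $[-1,1]^p$.
\begin{itemize}
\item[(i)] $d_{W_1}(\rho,\rho')$ is the supremum of $\E_\rho[f]-\E_{\rho'}[f]$ over all $f$ that are $1$-Lipschitz for the $\ell_1$ norm.
\item[(ii)] If $\rho'$ is a product distribution, then $d_{W_1}(\rho,\rho')\le\sqrt{2p\,\KL(\rho\|\rho')}$.
\item[(iii)] $d_{W_1}(Q_{\bu},Q_{\bu'})\le\|\bu-\bu'\|_1$ for all $\bu,\bu'\in[a_-,a_+]^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Kantorovich duality \cite[Theorem 5.10]{Villani}, and part (ii) is Marton's inequality \cite{Marton}; see also \cite[Section 2.3]{Austin}. For (iii), the distributions $\pi_{(\gamma,d_j)}$ have monotone likelihood ratios, so they increase stochastically with $\gamma$. The point masses at $a_-$ and $a_+$ lie below and above all of them. Hence the $j$-th factors of $Q_{\bu}$ and $Q_{\bu'}$ admit an ordered coupling, whose cost is $|u_j-u_j'|$. Take the product of these couplings.
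\end{proof}

\end{document}
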